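\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[margin=1.15in]{geometry}
\def\Sp{{\rm Sp}}
\def\SU{{\rm SU}}
\def\Spin{{\rm Spin}}
\def\Gr{{\rm Gr}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\ind{\mathop{\rm ind}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\F{{\mathbb F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A gap theorem for pointwise taut metrics on symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

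\begin{abstract}
Gorodski asked whether a left-invariant metric on a compact Lie group is bi-invariant if all its conjugate points have even multiplicity. We prove that any counterexample on $\Sp(n)$ satisfies an explicit inequality among the lengths of its one-parameter subgroups. In particular the answer is yes, in every rank, for metrics $g$ with $g_0\le g\le 3g_0$ for some bi-invariant $g_0$. We also show that the answer is no for reversible Finsler metrics.
\end{abstract}
\maketitle

\section{Gorodski's question}\label{sec:intro}
We give a partial answer, valid for symplectic groups of all ranks, to a question of Gorodski. Every conjugate point of a bi-invariant metric on a compact Lie group has even multiplicity \cite{Bo}, and the question is whether any other left-invariant metric has this property; see \cite[\S 1]{W1} for its history. Such a metric is called {\em pointwise taut}. The property is equivalent to perfection of the energy on the space of paths between two generic points. There is a counterexample on $\SU(2)\times\SU(2)$ \cite{W1}, but for simple groups the question is open.

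Let $G=\Sp(n)$ with $n\ge 2$. Its Lie algebra $\fg$ consists of the skew-Hermitian quaternionic matrices and has the invariant inner product $\ip{X}{Y}=-\mathrm{Re}\,\mathrm{tr}(XY)$. A left-invariant metric $g$ is given by a positive definite form $q(X)=\ip{AX}{X}$. Let $\cO_1$ and $\cO_2$ be the adjoint orbits of $\mathrm{diag}(i,0,\dots,0)$ and $\mathrm{diag}(i,i,0,\dots,0)$. Then $\cC=\exp(\pi\cO_2)$ is a conjugacy class of involutions. Put
\[\tau=\min\{q(Y)\mid \exp(\pi Y)\in\cC,\ Y\notin\cO_2\}.
\]
The elements $Y$ here are the conjugates of $\mathrm{diag}(\lambda_1i,\dots,\lambda_ni)$, where the $\lambda_j\ge0$ are integers, exactly two of them are odd, and some $\lambda_j\ge2$. In particular $\ip{Y}{Y}\ge6$.

\begin{thm}\label{T:main}
Let $g$ be a pointwise taut left-invariant metric on $\Sp(n)$ which is not bi-invariant. Then $q$ is not constant on $\cO_1$, and its two smallest critical values $a_1<a_2$ on $\cO_1$ satisfy
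\[ a_1+a_2\ge\tau. \]
\end{thm}

Theorem \ref{T:main} gives rigidity criteria whose constants do not depend on $n$. Let $q^*(X)=\ip{A^{-1}X}{X}$, and for $n\ge3$ let $\cO_3$ be the orbit of $\mathrm{diag}(2i,i,i,0,\dots,0)$.

\begin{cor}\label{C:pinch}
A pointwise taut left-invariant metric $g$ on $\Sp(n)$ is bi-invariant in each of the following cases.
\begin{enumerate}
\item[(a)] There is a bi-invariant metric $g_0$ with $g\ge g_0$, such that $g(X,X)\le 3g_0(X,X)$ for all $X\in\cO_1$.
\item[(b)] We have $n\ge3$ and $\max_{\cO_1}q\cdot\max_{\cO_3}q^*\le18$.
\end{enumerate}
\end{cor}

Case (b) allows the extreme eigenvalues of $A$ to have ratio of order $n^2$ (Section \ref{sec:ex}). We do not settle Gorodski's question for $\Sp(n)$ in full: metrics with $a_1+a_2\ge\tau$ are beyond our argument.

The proof occupies Section \ref{sec:main}. Localization for the loop rotation action shows that, below the level $\tau$, the minimal geodesics from the identity to a point of $\cC$ form a manifold of dimension $6$. At a critical point of the distance function on $\cC$ they are one-parameter subgroups of a copy of $\Sp(2)$ (Proposition \ref{P:h}). A transcendence argument makes $g$ bi-invariant on this copy (Proposition \ref{P:block}), and a cup product computation finishes the proof. In Theorem \ref{T:Finsler} we construct reversible Finsler counterexamples.

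\begin{remark}
Wiesendorf \cite{W2} answered the question positively for simple groups of rank at most three, and announced the case of $\Spin(8)$. For $\Sp(n)$ he showed that the shortest closed geodesics through the identity generate a totally geodesic subgroup with bi-invariant metric. In \cite{W1} he reduced the question to showing that conjugation by the midpoint of one such geodesic is an isometry. Our results are new for $n\ge4$.
\end{remark}

\begin{remark}
We rely on the Morse theory of the loop rotation action developed in \cite{W1}. The use of conjugacy classes of involutions, and the parity argument on a quadric in Lemma \ref{L:six}, are also due to Wiesendorf \cite{W2}. Proposition \ref{P:block} is related to \cite[Lemma 5.6]{W1}, which assumes that certain mixed terms of $A$ vanish. We make no such assumption, and our proof is different.
\end{remark}

\begin{remark}
Tautness in Riemannian manifolds, and its relation to Blaschke manifolds, was studied by Terng and Thorbergsson \cite{TT}. For general pointwise taut manifolds see Leitschkis \cite{Le}.
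\end{remark}

\section{Morse theory of left-invariant metrics}\label{sec:morse}
We recall the facts that we need. Put $B=A^{-1}$. For a path $\gamma$ starting at the identity $e$, let $\xi=A(\gamma^{-1}\dot\gamma)$. Then $\gamma$ is a geodesic if and only if
\begin{equation}\label{E:Euler}
\dot\xi=[\xi,B\xi],
\end{equation}
or equivalently, the {\em momentum} $\mu=\Ad_\gamma\xi$ is constant. We identify geodesics with their momenta. The subgroup $\gamma_X(t)=\exp(tX)$ is a geodesic exactly when $[AX,X]=0$, that is, when $X$ is a critical point of $q$ on its adjoint orbit. We then call $X$ {\em stationary}.

Let $\Omega_y$ be the space of $H^1$ paths $[0,\pi]\to G$ from $e$ to $y$, with the energy
\[ E(\gamma)=\frac1\pi\int_0^\pi q(\gamma^{-1}\dot\gamma)\,dt. \]
Thus $E(\gamma_X)=q(X)$. By \cite{Bo}, the homology of $\Omega_y$ is free, with Poincar\'e series $\prod_{j=1}^n(1-t^{4j-2})^{-1}$.

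Let $\cP$ be the space of paths from $e$ to $\cC$. The rule $\gamma(t+\pi)=\gamma(\pi)\gamma(t)$ extends each of them to a loop of period $2\pi$. The circle $\R/\pi\Z$ acts on $\cP$ by $(s\cdot\gamma)(t)=\gamma(s)^{-1}\gamma(s+t)$ and preserves $E$. Its fixed points are the $\gamma_Y$ with $\exp(\pi Y)\in\cC$, and in this way we regard $\cO_2$ as a subset of $\cP$.

From now until the end of Section \ref{sec:main}, $g$ is pointwise taut. A Morse--Bott function is {\em perfect} over a field if the homology of each regular sublevel set injects into the homology of the whole space. We use the following results.
\begin{enumerate}
\item[(T1)] \cite[Theorem 2.8]{TT}, \cite[Proposition 2.3]{W1}. For every $y$, the energy on $\Omega_y$ is Morse--Bott. Its critical manifolds are compact, simply connected and of even index. Its minimum set is connected, and restriction to this set is surjective in cohomology, over $\Z$ and over every field.
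\item[(T2)] \cite[Proposition 3.1]{W1}. The restrictions of $q$ to $\cO_1$ and $\cO_2$ are Morse--Bott. Their critical manifolds have even index and free homology concentrated in even degrees. In particular they are perfect over every field.
\item[(T3)] \cite[Proposition 3.2]{W1}. The energy on $\cP$ is Morse--Bott and perfect over $\F_2$. (In the terminology of \cite{W1}, $\cP$ is a sector of order two.)
\end{enumerate}

We also use the standard finite-dimensional reduction near a critical manifold $F\subset\Omega_y$; see the proof of \cite[Proposition 2.3]{W1}. One passes to broken geodesics and solves the critical point equation in the directions normal to $F$. This gives a {\em reduced energy} $E_{y'}:F\to\R$, depending smoothly on an endpoint $y'$ near $y$. Its critical points correspond to the geodesics near $F$ which end at $y'$. The correspondence preserves the nullity and raises the index by $\ind F$. The function $E_y$ is constant, and the first variation formula gives
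\begin{equation}\label{E:first}
\frac{d}{ds}\Big|_{s=0}E_{\exp(sw)y}(\mu)=\frac2\pi\ip{\mu}{w}\qquad\text{for $\mu\in F$ and $w\in\fg$.}
\end{equation}

\section{Geodesics ending at an involution}\label{sec:main}
\subsection{Localization}
Let $\Gr$ be the Grassmannian of quaternionic $2$-planes in $\HH^n$. We identify $V\in\Gr$ with the element $y_V\in\cC$ which is $-1$ on $V$ and $1$ on $V^\perp$. The endpoint map $\cP\to\Gr$ restricts to a fiber bundle $p:\cO_2\to\Gr$ with fibers
\[ L_V=\{X\in\fsp(V)\mid X^2=-1\text{ on }V\}. \]
Under $\fsp(2)\simeq\Lambda^2\R^5$, the fiber $L_V$ is the Grassmannian of oriented $2$-planes in $\R^5$, a complex quadric of real dimension $6$. Its integral cohomology has a basis $1,x,b,xb$ with $x^2=2b$, where $x$ is the Euler class of the tautological plane.

\begin{lemma}\label{L:loc}
Let $c<\tau$ be a regular value of $E$ on $\cP$, and write $\cP^c$ and $\cO_2^c$ for the sublevel sets. Then
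\begin{enumerate}
\item[(i)] $H_*(\cO_2^c;\F_2)\to H_*(\cP^c;\F_2)$ is an isomorphism;
\item[(ii)] every critical manifold of $E$ in $\cP^c$ is contained in $\cO_2$;
\item[(iii)] a class in $H_*(\Omega_{y_V};\F_2)$ which is carried by paths of energy at most $c$ comes from $H_*(L_V;\F_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All coefficients are in $\F_2$. The Serre spectral sequences of $\cO_2\to\Gr$ and $\cP\to\Gr$ are concentrated in even degrees, so they degenerate. By (T1) for the bi-invariant metric, $H_*(L_V)\to H_*(\Omega_{y_V})$ is injective. Therefore $H_*(\cO_2)\to H_*(\cP)$ is injective on the graded pieces of the Serre filtration. So it is injective, and inside $H_*(\cP)$ we have
\begin{equation}\label{E:cap}
H_*(\cO_2)\cap H_*(\Omega_{y_V})=H_*(L_V).
\end{equation}
By (T2), the map in (i) is injective too.

Let $Z$ run over the critical manifolds in $\cP^c$, and $F$ over those in $\cO_2^c$. Since $H_*(\cP)$ is even, (T3) shows that each $Z$ has even index and even homology. As $c<\tau$, the components of the fixed sets of the circle on the manifolds $Z$ are exactly the manifolds $F$. Thus $\chi(Z)=\sum_{F\subset Z}\chi(F)$, and
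\[ \dim H_*(\cP^c)=\sum_Z\chi(Z)=\sum_F\chi(F)=\dim H_*(\cO_2^c). \]
This proves (i), and (iii) follows from (i) and \eqref{E:cap}.

By (i), the Poincar\'e polynomials satisfy $\sum_Z t^{\ind Z}P_Z(t)=\sum_F t^{\ind F}P_F(t)$. Differentiating at $t=1$ and using Poincar\'e duality, we get
\[ \sum_Z\chi(Z)\big(\ind Z+\tfrac12\dim Z\big)=\sum_F\chi(F)\big(\ind F+\tfrac12\dim F\big). \]
All the Euler characteristics are positive. If $F\subset Z$ then $\ind F\le\ind Z$ and $\dim F\le\dim Z$. Hence equality holds in each case, and every $Z$ is one of the $F$.
\end{proof}

For $V\in\Gr$, let $h(V)$ be the minimum of $E$ on $\Omega_{y_V}$, and let $\cM_V$ be the minimum set. The function $h$ is continuous, and $h\circ p\le q$ on $\cO_2$.

\begin{lemma}\label{L:six}
If $h(V)<\tau$ then $\dim\cM_V=6$.
\end{lemma}

\begin{proof}
Write $y=y_V$ and $\cM=\cM_V$. By (T1) and Lemma \ref{L:loc}(iii), $H_*(\cM;\F_2)$ injects into $H_*(L_V;\F_2)$, so $\dim\cM\in\{0,2,4,6\}$. The restriction $H^*(\Omega_y;\Z)\to H^*(L_V;\Z)$ is onto, and by comparing ranks it is bijective in degrees at most $4$. So we may regard $x$ and $b$ as generators of $H^2(\Omega_y;\Z)$ and $H^4(\Omega_y;\Z)$, with $x^2=2b$. By (T1) they also generate $H^2(\cM;\Z)$ and $H^4(\cM;\Z)$.

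If $\dim\cM=4$, then the intersection form of $\cM$ is $(2)$, which is not unimodular.

Next consider the involution $(\iota\gamma)(t)=y\gamma(\pi-t)$ of $\Omega_y$. It preserves $E$, and it is free because it moves the midpoint of every path. So $\cM$ is not a point. On $L_V$ it acts by $X\mapsto-X$, which reverses the orientation of a plane. Therefore $x$ mod $2$ is pulled back from the class $w_2$ on $L_V/\iota$. For a simply connected space with a free involution, a class in $H^2(\,\cdot\,;\F_2)^\iota$ descends to the quotient exactly when its image under the Cartan--Leray differential $d_3$ vanishes in $H^3(\Z/2;\F_2)$. By naturality of $d_3$, the class $x$ mod $2$ descends to $\Omega_y/\iota$, and hence to $\cM/\iota$. If $\dim\cM=2$, then $x$ takes an even value on $[\cM]$, although it generates $H^2(\cM;\Z)$. Only dimension $6$ remains.
\end{proof}

\begin{prop}\label{P:h}
The function $h$ is smooth on $\{h<\tau\}$. If $V$ is a critical point of $h$ in this set, then $\cM_V=\{\gamma_X\mid X\in L_V\}$.
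\end{prop}

\begin{proof}
Suppose that $h(V)<\tau$ and $V'$ is near $V$. The geodesics in $\cM_{V'}$ are near $\cM_V$, so they correspond to critical points of the reduced energy on $\cM_V$. Both manifolds are closed, connected and $6$-dimensional, so every point of $\cM_V$ arises in this way. Thus the reduced energy is the constant $h(V')$, which proves that $h$ is smooth.

By \eqref{E:first}, the first variation of each geodesic in $\cM_V$, as its endpoint moves in $\cC$, equals $dh_V$. If $dh_V=0$, all these geodesics are critical points of $E$ on $\cP$. By Lemma \ref{L:loc}(ii) they lie in $\cO_2\cap\Omega_{y_V}=L_V$, and by dimension they fill it.
\end{proof}

\subsection{Spheres of geodesics}
For $\mu\in\fg$, let $J(\mu)\in\mathrm{End}(\fg)$ be the differential of the endpoint map $\mu\mapsto\gamma(\pi)$, where tangent vectors to $G$ are identified with elements of $\fg$ by right translation. The next lemma says that $J$ is algebraic along a two-dimensional critical manifold. The spherical shape of such manifolds goes back to Warner \cite{Wa}.

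\begin{lemma}\label{L:sphere}
Let $F\subset\Omega_y$ be a critical manifold of dimension $2$. Then $F=\{\mu_0+Ts\mid s\in S^2\}$ for some $\mu_0\in\fg$ and some injective linear map $T:\R^3\to\fg$. Each matrix entry of $J(\mu_0+Ts)$ is, on $S^2$, a quotient of polynomials in $s$ of degree at most $\dim G$.
\end{lemma}

\begin{proof}
Fix a point $f\in F$ and local coordinates at $f$. Let $R$ be the set of endpoints $y'$ near $y$ which satisfy the three equations
\begin{equation}\label{E:three}
\partial_1E_{y'}(f)=\partial_2E_{y'}(f)=(\partial_1^2+\partial_2^2)E_{y'}(f)=0.
\end{equation}
By \eqref{E:first}, their differentials at $y$ are, up to a constant factor, the vectors $\partial_1\mu$, $\partial_2\mu$ and $(\partial_1^2+\partial_2^2)\mu$. These are linearly independent, since $F$ lies in a level set of the positive definite form $q^*$. So $R$ is a submanifold of codimension $3$.

For $y'\in R$, the Hessian of $E_{y'}$ at $f$ is a traceless symmetric $2\times2$ matrix. By (T1) it cannot have index $1$, so it is zero. The set of critical points of $E_{y'}$ with zero Hessian is closed in $F$, and it is open because $E$ is Morse--Bott. Hence $E_{y'}$ is a constant $\ell(y')$, and we obtain a smooth family of closed surfaces $F_{y'}\subset\fg$ of geodesics ending at $y'$.

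By the first variation formula, every $\mu\in F_{y'}$ satisfies
\[ \tfrac2\pi\ip{\mu}{w}=d\ell(w)\quad\text{for } w\in T_{y'}R,\qquad q^*(\mu)=\ell(y'). \]
These equations define an ellipsoid in an affine $3$-space, which must therefore equal $F_{y'}$. So $F_{y'}$ is parametrized by $\mu(y',s)=\mu_0(y')+T(y')s$, with $\mu_0$ and $T$ smooth on $R$. At $\mu=\mu(y,s)$ we have
\begin{equation}\label{E:J}
J\,\partial_w\mu=w\ \ (w\in T_yR),\qquad J\,T(s\times v)=0\ \ (v\in\R^3),\qquad J\mu=\pi\,\Ad_yB\,\Ad_y^{-1}\mu.
\end{equation}
The last vector is $\pi$ times the terminal velocity. It is not tangent to $R$. Indeed, the terminal velocities of the geodesics in $F$ have the same length and the same $g$-orthogonal projection to $T_yR$, so if one were tangent then all would coincide.

It follows that the vectors to which $J$ is applied in \eqref{E:J} span $\fg$. All vectors in \eqref{E:J} are affine functions of $s$, and Cramer's rule completes the proof.
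\end{proof}

Now let $V$ be a critical point of $h$ with $h(V)<\tau$. Choose an orthogonal decomposition $V=V_1\oplus V_2$ into quaternionic lines, and a unit vector $X_2\in\fsp(V_2)$. Consider the sphere
\[ S=\{X_1+X_2\mid X_1\in\fsp(V_1),\ \ip{X_1}{X_1}=1\}\subset L_V. \]
Its complexification $S_\C\subset\fg_\C$ is a smooth affine quadric surface. Any two points of $S_\C$ are joined by a chain of complex affine lines in $S_\C$. For $X\in S_\C$ put
\[ \Lambda_X=\ad_{AX}B-\ad_X. \]
For $X\in S$, this is the linearization of \eqref{E:Euler} at the constant solution $AX$.

\begin{lemma}\label{L:spec}
The characteristic polynomial of $\Lambda_X$ is constant on $S_\C$.
\end{lemma}

\begin{proof}
We first show that the ellipsoid $AS$ is a limit of two-dimensional critical manifolds. Put $y=y_V$. By Proposition \ref{P:h}, the momenta of $\cM_V$ form the set $AL_V$. Let $z_0=-BX_2$. The function $\ip{AX}{z_0}=-\ip{X}{X_2}$ is a height function on the adjoint orbit $L_V$, so it is Morse--Bott. Its minimum set is $S$.

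For $z$ near $z_0$ and small $\eps$, consider the function
\[ \frac{\pi}{2\eps}\big(E_{\exp(\eps z)y}-E_y\big) \]
on $L_V$. By \eqref{E:first} it extends smoothly to $\eps=0$, with value $\ip{AX}{z}$. Solving the critical point equation in the directions normal to $S$ gives a family of functions $\varphi_{\eps,z}$ on $S$. The function $\varphi_{0,z_0}$ is constant, and the derivative of $\varphi_{0,z}$ at $z_0$ in the direction $w$ is $\ip{AX}{w}$.

As in Lemma \ref{L:sphere}, the implicit function theorem gives $z(\eps)\to z_0$ such that $\varphi_{\eps,z(\eps)}$ satisfies \eqref{E:three} at a chosen point of $S$. For $\eps>0$, the Hessian is positive definite in all the directions that we eliminated. So the critical points of this function have the same index and nullity as the corresponding geodesics, and the argument of Lemma \ref{L:sphere} shows that it is constant. We obtain two-dimensional critical manifolds $F_\eps$ converging to $AS$.

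Along a subsequence, the affine parametrizations of $F_\eps$ converge to one of $AS$. Each matrix entry $j$ of $J$ satisfies a relation $Q_\eps\,j=P_\eps$ on $F_\eps$, where $P_\eps$ and $Q_\eps\ne0$ are polynomial functions on $S^2$ of bounded degree. We normalize $(P_\eps,Q_\eps)$ to have norm one and pass to a limit $(P,Q)$. Then $Qj=P$ on $AS$, and $Q\ne0$ because $(P,Q)\ne(0,0)$. Thus $J(AX)$ is a rational function of $X\in S$.

Differentiating $\xi(\pi)=\Ad_{\gamma(\pi)}^{-1}\mu$ with respect to $\mu$ gives
\[ e^{\pi\Lambda_X}=\Ad_y^{-1}\big(1+\ad_{AX}J(AX)\big)\qquad\text{for }X\in S. \]
So $e^{\pi\Lambda_X}$ is both holomorphic and rational on $S_\C$, and hence regular. On an affine line $X(t)$ in $S_\C$ it is polynomial in $t$. Therefore the eigenvalues of $\Lambda_{X(t)}$ have real part at most $C\log(2+|t|)$, for some constant $C$.

These eigenvalues are algebraic functions of $t$. An unbounded one would have a Puiseux expansion at infinity with leading term $ct^r$, where $r>0$ and $c\ne0$. On a suitable branch and along a suitable ray this term is positive, which contradicts the logarithmic bound. So the coefficients of the characteristic polynomial are bounded polynomials in $t$. They are constant on each line, and hence on $S_\C$.
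\end{proof}

\subsection{Bi-invariance on $\Sp(V)$}

\begin{prop}\label{P:block}
Let $V$ be a critical point of $h$ with $h(V)<\tau$, and put $a=h(V)/2$. Then every $Y\in\fsp(V)$ is stationary and satisfies $q(Y)=a\ip{Y}{Y}$. In particular, $a$ is a critical value of $q$ on $\cO_1$.
\end{prop}

\begin{proof}
By Proposition \ref{P:h}, every $X\in L_V$ is stationary and has $q(X)=2a$. Since $AX$ commutes with $X^2$, it preserves $V$. As $L_V$ spans $\fsp(V)$, we get
\[ A\,\fsp(V)\subset\fsp(V)\oplus\fsp(V^\perp). \]
The quadratic forms on $\Lambda^2\R^5$ which vanish on decomposable bivectors are the linear combinations of the five Pl\"ucker quadrics. So the quadratic forms on $\fsp(V)$ which are constant on $L_V$ form a space of dimension $6$. The forms $-\mathrm{Re}\,\mathrm{tr}(DY^2)$, with $D$ a quaternionic Hermitian operator on $V$, fill this space. Hence
\begin{equation}\label{E:D}
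AY\in\tfrac12(DY+YD)+\fsp(V^\perp)\qquad\text{for }Y\in\fsp(V),
\end{equation}
and $D$ is positive definite because $q$ is. It suffices to show that $D$ is scalar.

Suppose not. Choose $V=V_1\oplus V_2$ so that $D$ does not preserve $V_2$, and form $S$ as above. Regard $V$ as $\C^4$, so that $\fsp(V)_\C=\mathrm{Sym}^2V$. For $X\in S_\C$, let $U_X\subset V$ be the $i$-eigenspace of $X$, with projector $\Pi_X=\frac12(1-iX)$. The operator $\ad_X$ is semisimple, and its $2i$-eigenspace in $\fg_\C$ is $\fg_X^+=\mathrm{Sym}^2U_X$. The element $AX$ commutes with $X$, and by \eqref{E:D} it acts on $U_X$ as $i\Pi_XD$.

Let $\delta(X)=\det(\Pi_XD|_{U_X})$, a regular function on $S_\C$. For $X\in S$, the space $U_X$ has an orthonormal basis $v_1\in V_1$, $v_2\in V_2$. In terms of the Hermitian product of $\C^4$,
\[ \delta(X)=(Dv_1,v_1)(Dv_2,v_2)-|(Dv_2,v_1)|^2. \]
As $X$ varies in $S$, the vector $v_2$ is fixed and $\C v_1$ runs over all complex lines in $V_1$. The first term is constant. The second is not, since $Dv_2$ has a nonzero component in $V_1$. So $\delta$ is a nonconstant polynomial on some line in $S_\C$, and it has a zero $X'\in S_\C$.

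The operator $\ad_{AX'}$ preserves the eigenspaces of $\ad_{X'}$ and is singular on $\fg_{X'}^+$. Consequently
\[ \Lambda_{X'}+2i=\ad_{AX'}B-(\ad_{X'}-2i) \]
is not surjective, as one sees by projecting to $\fg_{X'}^+$. By Lemma \ref{L:spec}, $-2i$ is an eigenvalue of $\Lambda_X$ for real $X\in S$ as well.

Fix such an $X$, and let $\eta\ne0$ be an eigenvector. Then $\ad_{AX}B\eta=(\ad_X-2i)\eta$. Now $\Pi_XD$ is positive definite on $U_X$, so $\ad_{AX}$ is invertible on $\fg_X^+$. Therefore $B\eta$ has no component in $\fg_X^+$, and $B\eta=(\ad_X-2i)w_0$ for some $w_0\in\fg_\C$. Put $w(t)=\mathrm{Re}(e^{-2it}w_0)$, which has period $\pi$. The paths
\[ \gamma^s(t)=\exp(-sw(0))\exp(tX)\exp(sw(t)) \]
lie in $\cP$. The derivative of $A\big((\gamma^s)^{-1}\dot\gamma^s\big)$ at $s=0$ is
\[ A(\dot w+[X,w])=\mathrm{Re}(e^{-2it}\eta), \]
which solves the linearization of \eqref{E:Euler}. So the variation field is a Jacobi field, and it vanishes at $0$ and $2\pi$. It lies in the kernel of the Hessian of the energy on based loops of period $2\pi$, and hence in the kernel of the Hessian on $\cP$.

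By (T3) and Lemma \ref{L:loc}(ii), this field is tangent to $\cO_2$. But along $\cO_2$ the velocity $\gamma^{-1}\dot\gamma$ is independent of $t$, whereas $\mathrm{Re}(e^{-2it}\eta)$ is not constant. This contradiction shows that $D$ is scalar.
\end{proof}

\subsection{Proof of the gap theorem}
Regard $\HH^n$ as $\C^{2n}$, with its Hermitian product and its symplectic form. Taking $i$-eigenspaces identifies $\cO_1$ with $\C P^{2n-1}$, and defines a rank two bundle $U$ on $\cO_2$. Let $u$ be the hyperplane class on $\cO_1$, and let $\sigma=c_1(U^*)$. In this subsection cohomology has rational coefficients.

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $q$ is a constant $a$ on $\cO_1$. Under $\fg_\C=\mathrm{Sym}^2\C^{2n}$, the form $q-a\ip{\cdot}{\cdot}$ becomes a tensor $\Theta(v,w;v',w')$ which is symmetric in each pair and under exchange of the pairs. The elements of $\cO_1$ are multiples of the products $v\cdot jv$, where $j$ is the quaternionic structure. Since $j$ is antilinear, $\Theta(v,w;v,w)=0$ for all $v$ and $w$. By polarization, $\Theta$ is skew in its second and fourth arguments. As it is symmetric in the first two, it is zero, and $g$ is bi-invariant. This proves the first claim.

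Now suppose that $c:=a_1+a_2<\tau$. Let $K_m=\{q\le a_m\}\subset\cO_1$ for $m=1,2$. By (T2), restriction from $\cO_1$ to $K_m$ is surjective in cohomology, and $K_2$ has larger total Betti number than $K_1$. So for some $d$,
\begin{equation}\label{E:d}
H^*(K_1)=\Q[u]/(u^d),\qquad u^d\ne0\text{ on }K_2.
\end{equation}
The manifold $K_1$ is connected and invariant under $X\mapsto-X$. So it has positive dimension, and $d\ge2$. Put $N=p^{-1}\{h\le c\}\subset\cO_2$. We shall show that $\sigma^{2d-3}$ is both zero and nonzero on $N$.

Since $c<2a_2$, Proposition \ref{P:block} shows that every critical point $V$ of $h$ in $\{h\le c\}$ has $h(V)=2a_1$ and $\cO_1\cap\fsp(V)\subset K_1$. Let $K'$ be a tubular neighborhood of $K_1$, and let $\mathcal W$ be the open set of all $V\in\Gr$ with $\cO_1\cap\fsp(V)\subset K'$. As $h$ has at most one critical value on $\{h\le c\}$, its gradient flow deforms this set into $\mathcal W$. The deformation lifts to a deformation of $N$ into $p^{-1}\mathcal W$.

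On the projective bundle $\mathbb P(U)$ over $p^{-1}\mathcal W$, the bundle $U$ splits into two orthogonal lines. Each of them defines a map to $K'$. So $\sigma=u_1+u_2$ with $u_1^d=u_2^d=0$. It follows that
\[ (u_1+u_2)^{2d-3}(u_1-u_2)=0, \]
because the only monomial that could survive is $u_1^{d-1}u_2^{d-1}$, and its coefficient vanishes by antisymmetry. Integration over the fibers of $\mathbb P(U)$ gives $2\sigma^{2d-3}=0$ on $p^{-1}\mathcal W$. Hence $\sigma^{2d-3}=0$ on $N$.

Next let $I\subset K_1\times K_2$ be the set of pairs $(X,X')$ whose images are orthogonal quaternionic lines. For such a pair, $X+X'$ and $X-X'$ lie in the same fiber $L_V$, and
\[ h(V)\le\tfrac12\big(q(X+X')+q(X-X')\big)=q(X)+q(X')\le c. \]
So addition maps $I$ to $N$. It pulls $\sigma$ back to $u_1+u_2$, where $u_1$ and $u_2$ now denote the hyperplane classes of the two factors. Thus $(u_1+u_2)^{2d-3}$ vanishes on $I$. It also vanishes on a neighborhood of $I$, since all these sets are compact and semialgebraic.

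The set $I$ is defined by the vanishing of the Hermitian product and of the symplectic form on the two $i$-eigenlines. So it is the zero set of a section of a bundle with Euler class $(u_1-u_2)(u_1+u_2)$, and this class vanishes on the complement of $I$. We conclude that
\[ (u_1+u_2)^{2d-2}(u_1-u_2)=0\qquad\text{on }K_1\times K_2. \]
But the coefficient of $u_1^{d-1}u_2^d$ in this expression is $\binom{2d-2}{d-2}-\binom{2d-2}{d-1}\ne0$. By the K\"unneth formula, this contradicts \eqref{E:d}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:pinch}]
If $g$ is not bi-invariant, Theorem \ref{T:main} gives $\tau<2\max_{\cO_1}q$. In case (a), rescale so that $g_0=\ip{\cdot}{\cdot}$. Then $\tau\ge6\ge2\max_{\cO_1}q$, a contradiction.

In case (b), let $Y$ be as in the definition of $\tau$. The description of $Y$ in Section \ref{sec:intro} shows that $\ip{Y}{Y'}\ge6$ for some $Y'\in\cO_3$. By the Cauchy--Schwarz inequality, $q(Y)q^*(Y')\ge36$. So $\tau\ge36/\max_{\cO_3}q^*\ge2\max_{\cO_1}q$, again a contradiction.
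\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Metrics far from the bi-invariant one}
For $n\ge3$, consider the orthonormal scalar matrices $Y_1=i/\sqrt n$ and $Y_2=j/\sqrt n$ in $\fsp(n)$. Let $A_0$ multiply $Y_1$ by $1+n/2$ and $Y_2$ by $(1+n/4)^{-1}$, and let it be the identity on their orthogonal complement. We have $\ip{Y_1}{X}^2\le1/n$ on $\cO_1$, and $\ip{Y_2}{X}^2\le16/n$ on $\cO_3$. Hence
\[ \max_{\cO_1}q\cdot\max_{\cO_3}q^*\le\tfrac32\cdot10=15. \]
By Corollary \ref{C:pinch}(b), no operator $A$ with $A_0\le A\le\frac65A_0$ defines a pointwise taut metric. The ratio of the extreme eigenvalues of $A_0$ exceeds $n^2/8$.

\subsection{Finsler counterexamples}
The proof of Lemma \ref{L:sphere} uses that the unit sphere of $g$ is a quadric. Without this property, Gorodski's question has a negative answer for simple groups. Irreversible examples come from Katok's deformation by a Killing field, described in \cite{Zi}. We make that deformation reversible by multiplying the Killing field by an odd invariant function.

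\begin{thm}\label{T:Finsler}
Let $G$ be $\SU(n)$ with $n\ge3$, or $\Spin(4k+2)$ with $k\ge1$, or $E_6$. Arbitrarily $C^\infty$-close to a bi-invariant Riemannian metric, there are reversible left-invariant Finsler metrics on $G$ which are not bi-invariant and all of whose conjugate points have even multiplicity.
\end{thm}

\begin{proof}
Let $|\cdot|$ be an invariant Euclidean norm on the Lie algebra $\fg$ of $G$. There is a nonzero homogeneous invariant polynomial $P$ of odd degree $m$ on $\fg$. Put $\psi(Y)=\eps P(Y)/|Y|^{m-1}$, fix $Z\ne0$ in $\fg$, and define
\[ \Phi(Y)=Y+\psi(Y)Z. \]
For small $\eps>0$, we have $|d\psi_Y(Z)|<1$, and $\Phi$ is an odd homogeneous diffeomorphism of $\fg\setminus\{0\}$ which is close to the identity. So $\|X\|=|\Phi^{-1}X|$ is a reversible, strongly convex norm. We extend it to $G$ by left translation.

The momentum $\xi$ corresponding to the velocity $\Phi(Y)$ satisfies $\xi+\ip{\xi}{Z}\nabla\psi(Y)=Y$. Since $\psi$ is invariant, $\xi$ commutes with $Y$. Consider the path
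\[ \gamma(t)=\exp(tY)\exp(t\psi(Y)Z), \]
and put $\rho_t=\Ad_{\exp(-t\psi(Y)Z)}$. The map $\Phi$ commutes with $\rho_t$, and $\gamma^{-1}\dot\gamma=\Phi(\rho_tY)$. So the corresponding momentum is $\rho_t\xi$, and $\Ad_{\gamma(t)}\rho_t\xi=\xi$ is constant. Thus $\gamma$ is the geodesic with initial velocity $\Phi(Y)$. For generic $Y$ it is not a one-parameter subgroup, so the metric is not bi-invariant.

Put $M_Y=(1-e^{-\ad_Y})/\ad_Y$. In the left trivialization, the differential of $Y\mapsto\gamma(1)$ is
\[ v\longmapsto\rho_1\big(M_Yv+d\psi_Y(v)Z\big). \]
Invariance of $\psi$ gives $d\psi_Y\circ M_Y=d\psi_Y$. If $v$ is in the kernel of the differential, then applying $d\psi_Y$ gives $d\psi_Y(v)(1+d\psi_Y(Z))=0$. Hence $d\psi_Y(v)=0$ and $M_Yv=0$. Conversely, $M_Yv=0$ implies $d\psi_Y(v)=0$. So the kernel is $\ker M_Y$, which is a sum of root planes and has even dimension.
\end{proof}

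\end{document}
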